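\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage[colorlinks=true,citecolor=red,linkcolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{oss}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}

\newcommand{\bs}{\boldsymbol}
\newcommand{\al}{\bs{\alpha}}
\newcommand{\be}{\bs{\beta}}
\newcommand{\ga}{\bs{\gamma}}
\newcommand{\de}{\bs{\delta}}
\newcommand{\ep}{\bs{\epsilon}}
\newcommand{\om}{\bs{\omega}}
\newcommand{\e}{\bs{e}}
\newcommand{\ii}{\bs{i}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\KK}{\mathcal{K}}
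\newcommand{\TT}{\mathcal{T}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Ap}{\mathbf{Ap}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Ap\'ery's Theorem for valuations on normal surface singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Blowing up a plane curve translates each level of the Ap\'ery set of its value semigroup by a multiple of the multiplicity. We extend this theorem to any finite family of valuations and any resolution of a normal surface singularity. We give sharp bounds for the translation in terms of the level and of the resolution graph, and we prove that it is constant on the levels, for all families, if and only if the singularity is rational. On a regular surface we allow any residue field. As an application, over an algebraically closed field the semigroup of two or more inequivalent real plane valuations determines their multiplicity tree.
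\end{abstract}

\noindent\emph{Mathematics Subject Classification 2020:} 13A18, 14H20, 14J17, 20M14.

\section{Introduction}

In this article we study how the Ap\'ery set of a value semigroup changes under a birational modification of the ambient surface. The starting point is a theorem of Ap\'ery \cite{Apery}. If a plane branch has multiplicity $e$ and its semigroup has Ap\'ery set $w_0<\dots<w_{e-1}$, then the numbers $w_i-ie$ form the Ap\'ery set, with respect to $e$, of the semigroup of its blowup. This explains why the semigroup and the multiplicity sequence of a plane branch carry the same information.

For a curve with $d\geq2$ branches the Ap\'ery set is an infinite subset of $\N^d$, and the role of the $w_i$ is played by the members of a finite partition, the \emph{levels} \cite{BDF}, \cite{GMM}. Numbering the levels from $0$, Ap\'ery's Theorem becomes
\begin{equation}\label{classical}
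A_i=A_i'+i\e ,
\end{equation}
where $\e$ is the multiplicity vector and $A_i$, $A'_i$ refer to the curve and to its blowup. Barucci, D'Anna and Fr\"oberg \cite{BDF} proved \eqref{classical} for plane curves with two branches and local blowup. Guerrieri, Maugeri and Micale \cite[Theorem 6.1]{GMM2} proved it for two branches and non-local blowup. D'Anna, Delgado, Guerrieri, Maugeri and Micale \cite[Section 4]{DDGMM} then obtained it for all reduced plane curves over an algebraically closed field.

In these results the surface is smooth, the modification is a single blowup, and the valuations come from the branches of a curve. Our purpose is to remove all three restrictions. We take a normal surface singularity, a resolution with exceptional curves $E_1,\dots,E_n$, and finitely many valuations $v=(v_1,\dots,v_d)$ of arbitrary rank. We compare the value semigroup $S$ of the singularity with the value semigroup $S'$ of the resolution at the centres of the valuations.

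After fixing the notation in Section 2, we define in Section 3 the Ap\'ery sets $A\subseteq S$ and $A'\subseteq S'$. They consist of the least elements of the residue classes modulo a group determined by the exceptional curves. The levels $A'_{\ii}$ are now indexed by $\ii\in\N^n$, and we check that they agree with those of \cite{GMM} in the classical situation.

In Section 4 we prove the main result (Theorem \ref{main}). There is a canonical bijection $\phi\colon A'\to A$, and
\[
v(Z(\ii))\ \le\ \phi(\al')-\al'\ \le\ v(Z(\ii+2p_a\bs1))\qquad\text{for every }\al'\in A'_{\ii}.
\]
Here $Z(\ii)$ is the least cycle $Z$ with $-Z\cdot E_s\geq i_s$ for all $s$, and $p_a$ is the arithmetic genus of the singularity. Both are computed from the resolution graph. Both bounds are attained, and $2p_a$ cannot be replaced by $2p_a-1$. On a rational singularity the bounds coincide, so each level is translated by an explicit vector. For the blowup of the plane this vector is $i\e$.

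In Section 5 we prove the converse (Theorem \ref{converse}): on every resolution of a non-rational singularity there is a reduced curve for which the translation is not constant on some level. Hence the exact form of Ap\'ery's Theorem characterizes rational singularities. Our geometric tools come from the work of Artin \cite{Artin} and Lipman \cite{Lip69} and from \cite{CFHR}. For earlier work on value semigroups and Poincar\'e series of curves on sandwiched and rational singularities, see \cite{FS} and \cite{CDG05}.

Finally, in Section 6 we return to regular surfaces and prove \eqref{classical} for all valuations and all residue fields, including finite ones (Theorem \ref{plane}). For real valuations and algebraically closed residue field, we show how to read the levels from $S$ alone (Theorem \ref{intrinsic}). We deduce that, for $d\geq2$, the semigroup determines the multiplicity tree (Theorem \ref{tree}). For curves this is Waldi's theorem \cite{Waldi}. For general families of plane valuations, Campillo, Delgado and Gusein-Zade proved that the Hilbert function determines the topological type \cite{CDG14}, while the Poincar\'e series does not \cite{CDG10}.

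\section{Preliminaries}

Let $(R,\m,k)$ be a complete Noetherian normal local domain of dimension two. It need not contain a field. We assume that $k$ is algebraically closed, except where we say otherwise in Section 6. Lengths $\ell(\cdot)$ are taken over $R$.

Let $\pi\colon Y\to\Spec R$ be a resolution which is not an isomorphism. Let $E_1,\dots,E_n$ be the irreducible components of the closed fibre, and set $E=\sum E_s$. A \emph{cycle} is a divisor $Z=\sum z_sE_s$ with $z_s\in\Z$. We use the following standard facts \cite{Lip69}. The map $\pi$ is an isomorphism outside $E$, the curve $E$ is connected, and $H^0(Y,\OO_Y)=R$. There is a cycle $Z$ with $\OO_Y(-Z)$ ample. The matrix $(E_s\cdot E_t)$ is negative definite, and a cycle $Z$ with $Z\cdot E_s\le0$ for all $s$ is effective. A prime divisor not contained in $E$ is finite over the complete ring $R$, so it meets $E$ in exactly one point.

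For $\ii\in\N^n$, the cycles $Z$ with $-Z\cdot E_s\geq i_s$ for all $s$ form a non-empty set of effective cycles, closed under minima. We denote its least element by $Z(\ii)$. If $-Z\cdot E_s=i_s$ for all $s$, then $Z(\ii)-Z$ is effective, and so $Z(\ii)=Z$.

The \emph{arithmetic genus} of the singularity \cite{Wag} is
\[
p_a=\max\{1-\chi(\OO_W) : W>0\text{ a cycle}\}.
\]
We have $0\le p_a\le\ell(H^1(Y,\OO_Y))$. The ring $R$ is \emph{rational} if $H^1(Y,\OO_Y)=0$, and in this case $p_a=0$.

\medskip

By a \emph{valuation} of $R$ we mean a map $v_j\colon R\to\Gamma_j\cup\{\infty\}$ induced by a Krull valuation of the fraction field of $R/\mathfrak p$ which dominates $R/\mathfrak p$, for some prime $\mathfrak p\neq\m$. The ordered group $\Gamma_j$ is arbitrary. We fix valuations $v_1,\dots,v_d$, and we set $v=(v_1,\dots,v_d)$ and $\Gamma=\prod\Gamma_j$. On $\Gamma$ we use the componentwise order $\le$ and the componentwise minimum $\wedge$. We write $\al\ll\be$ if $\alpha_j<\beta_j$ for all $j$.

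Each $v_j$ has a centre on $Y$, which is a closed point of $E$ or the generic point of some $E_s$. Let $R'$ be the semilocal ring of $Y$ at these centres. It is regular, hence factorial. The $v_j$ extend to non-negative valuations of $R'$, and the units of $R'$ are the elements of value $\bs0$. The two \emph{value semigroups} are
\[
S=v(R)\cap\Gamma\ \subseteq\ S'=v(R')\cap\Gamma .
\]
If the $v_j$ are given by the branches of a reduced curve $C\subset\Spec R$, these are the value semigroups of $C$ and of its strict transform $C'$. If $B$ is any of the rings $R$, $R'$, $\OO_C$, $\OO_{C'}$, we set $B(\al)=\{f\in B: v(f)\geq\al\}$. For an ideal $J$, we denote by $v(J)$ the componentwise minimum of $v$ on $J$.

Let $x_s\in R'$ be an equation of $E_s$; it is a unit if $E_s$ contains no centre. For a cycle $Z$ and for $g\in R'$ set
\[
\om_s=v(x_s),\quad x^Z=\prod_s x_s^{z_s},\quad v(Z)=\sum_s z_s\om_s,\quad (g\cdot E_s)=\ell\big(R'/(g,x_s)\big).
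\]
We say that $g$ is \emph{horizontal} if no non-invertible $x_s$ divides it. In this case let $H_g$ be the closure in $Y$ of the divisor of $g$ on $\Spec R'$. Each component of $H_g$ meets $E$ only at a centre, and therefore
\begin{equation}\label{Hg}
H_g\cdot E_s=(g\cdot E_s).
\end{equation}
For a nonzero $f\in R$ write $\dv_Y(f)=Z_f+D_f$, where $Z_f$ is a cycle and $D_f$ is the strict transform. Set $\tilde f=f/x^{Z_f}\in R'$. Then
\begin{equation}\label{strict}
v(f)=v(\tilde f)+v(Z_f),\qquad -Z_f\cdot E_s=D_f\cdot E_s\geq(\tilde f\cdot E_s).
\end{equation}

We will often choose general elements in the following way.

\begin{lemma}\label{generic}
A finitely generated $R$-module is not a finite union of proper submodules. Hence, if $u_1,\dots,u_t$ are non-negative valuations of a Noetherian $R$-algebra and $J$ is an ideal, there is $g\in J$ with $u_l(g)=u_l(J)$ for all $l$. In particular $S$ and $S'$ are closed under $\wedge$.
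\end{lemma}

\begin{proof}
By Nakayama's Lemma the first claim reduces to vector spaces over the infinite field $k$. For the second, apply the first to the $R$-span of a finite set of generators of $J$ and to its submodules $\{u_l>u_l(J)\}$, for those $l$ with $u_l(J)\ne\infty$. For the third, take $J$ generated by two elements.
\end{proof}

\section{The Ap\'ery set of a family of valuations and its levels}

The Ap\'ery set of a numerical semigroup collects the least element of each residue class. We take this as the general definition.

\begin{definition}\label{defap}
Let $\Omega$ be the smallest subgroup of $\Gamma$ which contains $\om_1,\dots,\om_n$ and is closed under $\wedge$. For $T=S$ or $T=S'$, the \emph{Ap\'ery set} of $T$ is
\[
\Ap(T,\Omega)=\{\al\in T:\ \al\le\be\text{ for all }\be\in T\cap(\al+\Omega)\}.
\]
We write $A=\Ap(S,\Omega)$ and $A'=\Ap(S',\Omega)$.
\end{definition}

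If no centre lies on two of the $E_s$, then the $\om_s$ have disjoint supports and $\Omega=\sum\Z\om_s$. If $\Omega=\Z\om$ with $\om\in T$, we recover the usual set $\Ap(T,\om)=T\setminus(\om+T)$.

Every coset of $\Omega$ which meets $T$ contains exactly one element of $\Ap(T,\Omega)$. Indeed, its intersection with $T$ is closed under $\wedge$. Moreover $T$ has no infinite strictly decreasing sequence, since this would give a strictly increasing sequence of ideals in $R$ or in $R'$.

If $v(g)\in A'$, then $g$ is horizontal, because division by a non-invertible $x_s$ lowers the value inside its coset. Hence the following numbers are finite.

\begin{definition}\label{deflevel}
For $\al'\in A'$ let
\[
\lambda_s(\al')=\min\{(g\cdot E_s):\ g\in R',\ v(g)=\al'\}.
\]
The \emph{levels} of $A'$ are the sets $A'_{\ii}=\{\al'\in A':\lambda_s(\al')=i_s\text{ for all }s\}$, for $\ii\in\N^n$.
\end{definition}

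\begin{lemma}\label{minimal}
Let $\al'\in A'_{\ii}$. Then:
\begin{enumerate}
\item There is $g\in R'$ with $v(g)=\al'$ and $(g\cdot E_s)=i_s$ for all $s$.
\item $(u\cdot E_s)\geq i_s$ for all $u\in R'(\al')$ and all $s$.
\item If $E_s$ is nonsingular at the centres, then $i_s=\ell\big(R'/(x_sR'+R'(\al'))\big)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may ignore the indices $s$ for which $x_s$ is a unit. If $x_s$ divides $u$, then $(u\cdot E_s)=\infty$. Otherwise $(u\cdot E_s)=\sum_q\ord_q(u|_{E_s})$, where $q$ runs over the points of the normalization of $E_s$ lying above the closed centres. By Lemma \ref{generic} there is $g\in R'(\al')$ which minimizes on this ideal all the $v_j$ and all the $\ord_q$. It has value $\al'$, so it is horizontal, and 1 and 2 follow. In case 3 the ring $R'/x_sR'$ is a principal ideal domain, and $g$ generates the image of $R'(\al')$ in it.
\end{proof}

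We now compare these levels with the combinatorial ones. Let $T\subseteq\N^d$ be the value semigroup of a curve. An element $\al$ is a \emph{complete infimum} of $\be^{(1)},\dots,\be^{(r)}>\al$, with $r\geq2$, if the sets $\supp(\be^{(l)}-\al)$ form a partition of $\{1,\dots,d\}$. For $P\subseteq T$, let $D(P)$ consist of the $\ll$-maximal elements of $P$ which are not complete infima of $\ll$-maximal elements of $P$. In \cite{GMM} the last level of $\Ap(T,\om)$ is $D(\Ap(T,\om))$, the previous one is obtained by applying $D$ to what remains, and so on.

\begin{prop}\label{compare}
Suppose that the $v_j$ are given by the branches of a reduced curve $C$. Let $B$ be $\OO_C$ or $\OO_{C'}$, with value semigroup $T$, and let $x\in B$ have finite value $\om\gg\bs0$. Then the level of $\al\in\Ap(T,\om)$ in the sense of \cite{GMM}, counted from $0$, is
\[
o(\al):=\ell\big(B/(xB+B(\al))\big).
\]
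\end{prop}

\begin{proof}
We use the function $o$ on all of $\N^d$. Let $\ep_1,\dots,\ep_d$ be the standard basis. For $\de\in\N^d$, the vector $\de^*=v(B(\de))$ is the least element of $T$ above $\de$, and $B(\de^*)=B(\de)$. Since $\ell(B(\de)/B(\de+\ep_j))\le1$, we have $o(\de+\ep_j)-o(\de)\in\{0,1\}$. Also $o(\bs0)=0$, and $o(\de)=N:=\ell(B/xB)$ for large $\de$.

Call $j$ a \emph{jump} of $\al\in T$ if $o(\al+\ep_j)>o(\al)$, or equivalently if $B(\al)\cap xB\subseteq B(\al+\ep_j)$. We need four observations.

(a) An element $\al\in T$ lies in $\Ap(T,\om)$ if and only if it has a jump. This is Lemma \ref{generic} applied to $B(\al)\cap xB$. In particular $o<N$ on $\Ap(T,\om)$.

(b) Let $j$ be a jump of $\al$ and let $\al\le\be\in T$. If $\beta_j>\alpha_j$, then $o(\be)>o(\al)$. If $\beta_j=\alpha_j$, then $j$ is a jump of $\be$.

(c) If $\be\in\N^d$ and $o(\be)\le i<N$, there is $\ga\in\Ap(T,\om)$ with $\ga\geq\be$ and $o(\ga)=i$. Indeed, raising one coordinate at a time, we find $\de\geq\be$ and $j$ with $o(\de)=i<o(\de+\ep_j)$. Take $\ga=\de^*$.

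(d) Let $\al\in T$ and $F_l=\supp((\al+\ep_l)^*-\al)$. The ideals $B(\al+\ep_l)$ all have colength one in $B(\al)$, so $F_l=\{j:B(\al+\ep_j)=B(\al+\ep_l)\}$. Thus the distinct $F_l$ partition $\{1,\dots,d\}$. If $\al\le\ga\in T$, then $\supp(\ga-\al)$ is a union of some of them.

Let $0\le i<N$ and $P=\{\al\in\Ap(T,\om):o(\al)\le i\}$. It suffices to show that $D(P)=\{\al\in P:o(\al)=i\}$, which is non-empty by (c). Let $\al\in P$ have a jump $j$. If $o(\al)=i$, then by (b) no element of $P$ lies above $\al+\ep_j$. Hence $\al\in D(P)$.

Suppose that $o(\al)<i$ and that $\al$ is $\ll$-maximal in $P$. By (c) there is $\ga\in P$ with $\ga\geq\al+\ep_j$, and $F=\supp(\ga-\al)$ is a proper subset of $\{1,\dots,d\}$. For $l\notin F$ we have $j\notin F_l$ by (d), so $(\al+\ep_l)^*\in P$ by (a) and (b). By (d), $\al$ is a complete infimum of $\ga$ and of the distinct elements $(\al+\ep_l)^*$ with $l\notin F$. These are all $\ll$-maximal in $P$, since they lie above $\al$. Hence $\al\notin D(P)$.
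\end{proof}

Suppose that $C'$ meets $E$ only at nonsingular points of $E$ lying on one component $E_s$. By Lemma \ref{minimal}.3 and Proposition \ref{compare}, the levels of Definition \ref{deflevel} are then exactly the levels of $\Ap(S',\om_s)$ used in \cite{GMM}, \cite{GMM2} and \cite{DDGMM}.

\section{Ap\'ery's Theorem on a normal surface}

This section is devoted to the following theorem.

\begin{theorem}\label{main}
There is a unique bijection $\phi\colon A'\to A$ with $\phi(\al')-\al'\in\Omega$ for all $\al'$. For every $\ii\in\N^n$ and every $\al'\in A'_{\ii}$,
\[
v(Z(\ii))\ \le\ \phi(\al')-\al'\ \le\ v(Z(\ii+2p_a\bs1)).
\]
In particular, if $R$ is rational, then $A$ is the disjoint union of the sets $A'_{\ii}+v(Z(\ii))$.
\end{theorem}

We need two lemmas, one for each inequality.

\begin{lemma}\label{lower}
Let $\al'\in A'_{\ii}$ and let $f\in R$ satisfy $v(f)\in\al'+\Omega$. Then $v(\tilde f)\geq\al'$ and $Z_f\geq Z(\ii)$.
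\end{lemma}

\begin{proof}
By \eqref{strict}, $v(\tilde f)$ lies in $S'\cap(\al'+\Omega)$, so $v(\tilde f)\geq\al'$. By \eqref{strict} and Lemma \ref{minimal}.2, we get $-Z_f\cdot E_s\geq(\tilde f\cdot E_s)\geq i_s$ for all $s$.
\end{proof}

For rational singularities the next lemma is part of \cite[Theorem 12.1]{Lip69}. The proof is the argument of the curve embedding theorem of \cite{CFHR}. We include it because $R$ may have mixed characteristic.

\begin{lemma}\label{generated}
If $L$ is an invertible sheaf on $Y$ with $L\cdot E_s\geq2p_a$ for all $s$, then $L$ is generated by its global sections.
\end{lemma}

\begin{proof}
Let $\KK$ be the dualizing sheaf of $Y$, which is invertible. For an effective cycle $W$ set $\KK_W=\KK(W)/\KK$. For $W>0$, Grothendieck duality on $W$ says that $H^1(G)$ and $\Hom(G,\KK_W)$ have the same length for each coherent $\OO_W$-module $G$, and that $\chi(\KK_W)=-\chi(\OO_W)$.

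Let $q$ be a closed point of $Y$ and let $F=\m_qL$. It is enough to prove that $H^1(Y,F)=0$. Suppose not. By the theorem on formal functions, $H^1(F\otimes\OO_W)\neq0$ for some $W>0$. Hence there is a nonzero map $\psi\colon F\to\KK_W$. Choose $W$ minimal among the cycles for which such a map exists.

For each $E_s\le W$, the image of $\psi$ is not contained in $\KK_{W-E_s}$. So the induced map from $F$ to the invertible $\OO_{E_s}$-module $\KK_W/\KK_{W-E_s}$ is nonzero. It follows that $F\otimes\OO_W\to\KK_W$ is an isomorphism at every generic point of $W$. The sheaves $\KK_W$ and $L|_W$ have no embedded points, so $\psi$ and the natural map $F\to L|_W$ have the same kernel.

Thus the image $G$ of $\psi$ has finite colength in $\KK_W$, and it embeds in $L|_W$ with colength at most one. By Riemann--Roch,
\[
L\cdot W+\chi(\OO_W)-1\le\chi(G)\le-\chi(\OO_W).
\]
Hence $L\cdot W\le1-2\chi(\OO_W)\le2p_a-1$, which contradicts the hypothesis.
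\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\al'\in A'_{\ii}$ and take $g$ as in Lemma \ref{minimal}.1. Set
\[
Z=Z(\ii+2p_a\bs1),\qquad L=\OO_Y(-Z-H_g).
\]
By \eqref{Hg} we have $L\cdot E_s\geq2p_a$ for all $s$. By Lemmas \ref{generated} and \ref{generic}, some $f\in H^0(Y,L)\subseteq R$ generates $L$ at all the centres. Then $f$ is $x^Zg$ times a unit of $R'$, so $\al'+v(Z)=v(f)\in S$.

Since $S\subseteq S'$, this shows that $S$ and $S'$ meet the same cosets of $\Omega$. This gives the bijection $\phi$, together with the bound $\phi(\al')\le\al'+v(Z)$. The lower bound follows from \eqref{strict} and Lemma \ref{lower}, applied to an element of $R$ of value $\phi(\al')$.
\end{proof}

\begin{ex}
Let $Y$ be the minimal resolution of the rational singularity $x^2+y^3+z^5=0$ over $\mathbb C$, and let $E_1$ be the curve which meets three others. The coefficient of $E_1$ in $Z(i,0,\dots,0)$ is $30i$. Take a branch whose strict transform meets only $E_1$, with intersection number $m$, and let $w_0<\dots<w_{m-1}$ be the elements of $\Ap(S',m)$. Then the least elements of $S$ in the residue classes modulo $m$ are the numbers $w_i+30im$. Note that $m\notin S$ here, so $S$ is smaller than $A+\N m$.
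\end{ex}

The next example shows that the constant $2p_a$ is optimal for every value $p_a\geq1$.

\begin{ex}\label{sharp}
Let $E$ be a smooth projective curve of genus $g\geq1$ and let $M$ be a divisor of degree $m\geq2g+1$ on it. Let $R$ be the completion of $\bigoplus_{r\geq0}H^0(E,rM)$, and let $Y$ be the blowup of the vertex of this cone. The exceptional curve is $E$, with $E^2=-m$ and $\chi(\OO_{rE})=m\binom r2+r(1-g)$. Hence $p_a=g$ and $Z(i)=\lceil i/m\rceil E$.

Fix $t\geq2$ and $q_0\in E$, and set $i=tm-2g+1$. The divisor $tM-K_E-q_0$ is very ample of degree $i$. So it is linearly equivalent to a sum $q_1+\dots+q_i$ of distinct points different from $q_0$. Let $C$ be the union of the lines of the cone over $q_0,\dots,q_i$. Then $S'=\N^{i+1}$, $\Omega=\Z\bs1$, and $\al'=(0,1,\dots,1)$ has level $i$. By Theorem \ref{main}, $\phi(\al')-\al'$ is $t\bs1$ or $(t+1)\bs1$.

Suppose that $v(f)=\al'+t\bs1$. The component of degree $t$ of $f$ vanishes at $q_1,\dots,q_i$ and not at $q_0$. This is impossible, because $q_0$ is a base point of $|K_E+q_0|$. Therefore
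\[
\phi(\al')-\al'=(t+1)\bs1=v(Z(i+2p_a)),\qquad\text{whereas}\quad v(Z(i+2p_a-1))=t\bs1 .
\]
\end{ex}

The lower bound is attained at nonzero levels on every resolution of every singularity, as we will see in \eqref{attained}.

\section{A characterization of rational singularities}

One might hope that on a non-rational singularity the levels are still translated, by vectors other than $v(Z(\ii))$. We show that this always fails for some curve. A \emph{curvette} is a regular prime divisor of $Y$ which meets $E$ transversally at a nonsingular point of $E$.

\begin{theorem}\label{converse}
For any fixed resolution $Y$ as in Section 2, the following are equivalent:
\begin{enumerate}
\item $R$ is rational.
\item For every finite family of valuations, $\phi(\al')-\al'$ is constant on each level of $A'$.
\item The same holds for the branches of every reduced curve whose strict transform is a disjoint union of curvettes.
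\end{enumerate}
\end{theorem}

We use \cite[Theorem 17.4]{Lip69}: a two-dimensional normal Henselian local ring, which has a resolution and an algebraically closed residue field, is rational if and only if its divisor class group is finite.

\begin{proof}
$1\Rightarrow2$ is Theorem \ref{main}, and $2\Rightarrow3$ is clear.

$3\Rightarrow1$. The class group of $R$ is the quotient of $\Pic Y$ by the classes of the $E_s$, and the intersection matrix is nondegenerate. So it is enough to prove that an invertible sheaf $P$ with $P\cdot E_s=0$ for all $s$ is trivial.

Choose a cycle $Z$ such that $\OO_Y(-Z)$ and $P(-Z)$ are very ample, and set $i_s=-Z\cdot E_s>0$. Then $Z=Z(\ii)$. Apply Bertini's Theorem to the reduced curve $E$ and lift the hyperplanes from $k$ to $R$. We obtain disjoint divisors $C_1\in|\OO_Y(-Z)|$ and $C_2\in|P(-Z)|$. Each of them is a disjoint union of curvettes, exactly $i_s$ of which meet $E_s$. There is $f\in R$ with $\dv_Y(f)=Z+C_1$.

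Consider the valuations given by the components of $C_1+C_2$, and let $\bs u_1,\bs u_2\in\{0,1\}^d$ be the indicator vectors of $C_1$ and $C_2$. We have $S'=\N^d$, and $\om_s$ is the indicator vector of the curvettes through $E_s$. Thus $A'$ consists of the vectors which have a zero coordinate in the support of each $\om_s$. At a centre, choose parameters $x,y$ which define $E$ and the curvette. The element $y+x^N$ has value $N$ and local intersection number $1$ with $E$. By the Chinese Remainder Theorem,
\[
N\bs u_1,\ N\bs u_2\in A'_{\ii}\qquad\text{for all }N\geq1 .
\]

The semigroup $S$ of a reduced curve has a conductor. So for large $N$ there is $f'\in R$ with $v(f')=v(Z)+N\bs1$, and then $v(f+f')=v(Z)+N\bs u_1$. Together with Theorem \ref{main}, this gives
\begin{equation}\label{attained}
\phi(N\bs u_1)-N\bs u_1=v(Z(\ii))\qquad\text{for large }N.
\end{equation}
By assumption 3, for every $N\geq1$ there is $f_N\in R$ with $v(f_N)=N\bs u_2+v(Z)$. All the $\om_s$ are nonzero, so Lemma \ref{lower} forces $Z_{f_N}=Z$ and $v(\tilde f_N)=N\bs u_2$.

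The divisor $D_{f_N}$ has intersection number $i_s$ with $E_s$ and passes through the $i_s$ points of $C_2\cap E_s$. Hence it meets $E$ only at the points of $C_2\cap E$, and transversally. At such a point $\tilde f_N=ay+bx^N$ for some $a,b$, and $a$ is a unit by transversality. Thus $D_{f_N}$ and $C_2$ cut the same Cartier divisor on the scheme $NE$. Since $P\cong\OO_Y(C_2-D_{f_N})$, the sheaf $P|_{NE}$ is trivial for every $N$.

In particular each $H^0(P|_{NE})$ maps onto $H^0(P|_E)\cong k$. These modules have finite length, so by the Mittag-Leffler condition their inverse limit also maps onto $H^0(P|_E)$. This limit is $H^0(Y,P)$, by the theorem on formal functions. Hence $P$ has a section with no zeros on $E$. As $E$ contains all the closed points of $Y$, the sheaf $P$ is trivial.
\end{proof}

\section{An application to plane valuations}

In this section $R$ is regular and $Y$ is the blowup of $\m$. Then $n=1$, $E^2=-1$ and $Z_f=\ord(f)E$, where $\ord$ is the $\m$-adic order. Moreover $\Omega=\Z\e$, with $\e=\om_1=v(\m)\gg\bs0$.

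The cosets of $\Omega$ are now totally ordered. So Definitions \ref{defap} and \ref{deflevel}, and the observations between them, make sense over any residue field, as do \eqref{Hg} and \eqref{strict}. We define the levels of $A$ directly on $R$, by
\[
A_i=\{\al\in A:\ \ord R(\al)=i\}.
\]

\begin{theorem}\label{plane}
Let $R$ be regular, with arbitrary residue field, and let $v_1,\dots,v_d$ be arbitrary valuations. Then
\[
A_i=A_i'+i\e\qquad\text{for all }i\geq0 .
\]
If $\al\in A_i$, then every $f\in R$ of value $\al$ has order $i$, and $\ell\big(R/(xR+R(\al))\big)=i$ for every $x\in R$ of value $\e$.
\end{theorem}

\begin{proof}
Lemma \ref{generic} is not available, so we argue directly. Let $\al'\in A'_i$ and choose $g\in R'$ with $v(g)=\al'$ and $(g\cdot E)=i$. We claim that, for $u\in R'$,
\begin{equation}\label{claim}
v(u)=\al'\ \text{ or }\ v(u)\geq\al'+\e\quad\Longrightarrow\quad(u\cdot E)\geq i .
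\end{equation}
The first case is the definition of the level. In the second, choose $c\in R'$ with residue $1$ at the closed centres where $u|_E$ has smaller order than $g|_E$, and with residue $0$ at the other closed centres. Then $v(g+cu)=\al'$, so $i\le((g+cu)\cdot E)\le(u\cdot E)$.

Since $R$ is factorial, $H_g=D_{f_0}$ for some $f_0\in R$. By \eqref{Hg} and \eqref{strict}, $f_0$ has order $i$ and value $\al:=\al'+i\e$. Now let $f\in R$ be nonzero of order $r$, so that $r\geq(\tilde f\cdot E)$.

If $v(f)=\al'+t\e$ with $t\in\Z$, then $v(\tilde f)=\al'+(t-r)\e$. So $t\geq r$, and $r\geq i$ by \eqref{claim}. Hence $\al\in A$, and every element of value $\al$ has order $i$. If $v(f)\geq\al$ and $r<i$, then $v(\tilde f)\geq\al'+\e$, which contradicts \eqref{claim}. Hence $\al\in A_i$. Since $S\subseteq S'$, every element of $A$ arises in this way from an element of $A'$. This proves the formula.

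Finally, let $v(x)=\e$. Then $\ord x=1$ and $\tilde x$ is a unit of $R'$, so $x$ and $f_0$ have no common tangent. Thus $\ell(R/(x,f_0))=i=\ell(R/(xR+\m^i))$. We conclude because $f_0\in R(\al)\subseteq\m^i$.
\end{proof}

For a plane curve over an algebraically closed field, Lemma \ref{minimal}.3, Proposition \ref{compare} and the last statement of Theorem \ref{plane} show that both $A_i$ and $A'_i$ are the levels of \cite{GMM}. So Theorem \ref{plane} contains \cite[Theorem 6.1]{GMM2} and its extension in \cite{DDGMM}.

\medskip

\emph{From now on $k$ is algebraically closed and the valuations are real}, that is, $\Gamma_j\subseteq\RR$. This includes curve, divisorial, irrational and infinitely singular valuations. Fix $x\in R$ with $v(x)=\e$, and let $S_j$ be the $j$-th projection of $S$. Replacing $f$ by $f+x^N$ with $N$ large, we see that $S_j=v_j(R)\cap\RR$. An element of $S\setminus\{\bs0\}$ is \emph{irreducible} if it is not the sum of two nonzero elements. Every element of $S$ is a sum of irreducible ones, since $\e$ is the least nonzero element. For curves and for divisorial families the irreducible elements are described in \cite{DGN}. Set
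\[
\mu(\al)=\max_{1\le j\le d}\#\{w\in\Ap(S_j,e_j):\ w<\alpha_j\}.
\]

\begin{theorem}\label{intrinsic}
Let $\al\in A$ and write $\al=\be^{(1)}+\dots+\be^{(t)}$, with all $\be^{(l)}$ irreducible in $S$. Then $\al\in A_i$, where $i=\sum_l\mu(\be^{(l)})$. In particular $S$ determines the sets $A_i$ and $A'_i$, and the semigroup $S'=A'+\N\e$.
\end{theorem}

Consider the closed point of $\Spec R$ and all the points $p$ infinitely near to it, with local rings $(\OO_p,\m_p)$, ordered by inclusion of these rings. Let $V_p$ be the set of indices $j$ such that $v_j$ is centred at $p$. Let $\e_p\in\RR^d$ have $j$-th coordinate $v_j(\m_p)$ if $j\in V_p$, and $0$ otherwise. The \emph{multiplicity tree} $\TT$ is the rooted tree of the points $p$ with $V_p\neq\emptyset$, labelled by the vectors $\e_p$. The path of a divisorial valuation in $\TT$ is finite.

\begin{theorem}\label{tree}
If $d\geq2$ and no two of the $v_j$ are proportional, then $S$ and the labelled tree $\TT$ determine each other.
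\end{theorem}

For the proofs we recall part of Zariski's theory of complete ideals, see \cite{Lip94} and \cite[Chapter 14]{HS}. Let $J\subseteq R$ be a complete ideal of finite colength. Then $J\OO_p$ is the product of a principal ideal and of an ideal of finite colength, whose order we denote by $r_p(J)$. Almost all the $r_p(J)$ are zero, and the following hold.
\begin{itemize}
\item[(Z1)] $v(J)=\sum_p r_p(J)\,\e_p$ (Noether's formula).
\item[(Z2)] $\ell(R/J)=\sum_p\binom{r_p(J)+1}{2}$ (Hoskin--Deligne formula).
\item[(Z3)] $r_p(J)\geq\sum_{p'} r_{p'}(J)$, where $p'$ runs over the points proximate to $p$.
\item[(Z4)] If $J\neq R$ is not a product of two proper ideals, then there is a point $q$ such that $r_q(J)=1$, $r_p(J)=0$ unless $p\le q$, and equality holds in (Z3) for all $p<q$.
\end{itemize}

For $\al\in\RR^d$ the ideal $R(\al)$ is complete, of finite colength $h(\al)$. Let $h_p$ be the analogous function for $\OO_p$ and the valuations indexed by $V_p$. The next lemma is a form of the classical count of the conditions imposed by virtual multiplicities.

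\begin{lemma}\label{hilbert}
We have $r_p(R(\al))=0$ for $p\notin\TT$, and
\[
h(\al)=\min\Big\{\sum_{p\in\TT}\binom{m_p+1}2:\ \sum_{p\in\TT}m_p\e_p\geq\al\Big\},
\]
where the $m_p\in\N$ are almost all zero.
\end{lemma}

\begin{proof}
Let $m\in\N$, and suppose that $me_j\geq\alpha_j$ whenever $v_j$ is centred at the generic point of $E$. Let $p$ run over the children of the root of $\TT$. The map
\[
\m^m\to\bigoplus_p\OO_p/\OO_p(\al-m\e),\qquad f\mapsto f/x^m,
\]
has kernel contained in $R(\al)$. Hence
\begin{equation}\label{step}
h(\al)\le\binom{m+1}2+\sum_ph_p(\al-m\e).
\end{equation}
Induction on the height of the support of $(m_p)$ now shows that $h(\al)$ is at most the minimum. By (Z1), the choice $m_p=r_p(R(\al))$, for $p\in\TT$, is admissible. Comparison with (Z2) gives both statements.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intrinsic}]
Since $A=S\setminus(\e+S)$, all the $\be^{(l)}$ lie in $A$. By Theorem \ref{plane} and the additivity of $\ord$, we may assume that $\al\in A_i$ is irreducible. Set $I=R(\al)$ and $R_j(a)=\{f\in R:v_j(f)\geq a\}$. By Theorem \ref{plane}, $i=\ell(R/(xR+I))$.

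If $w\in\Ap(S_j,e_j)$, an element of $v_j$-value $w$ does not belong to $xR+R_j(a)$ for any $a>w$. So the elements $w<\alpha_j$ of $\Ap(S_j,e_j)$ give a strictly decreasing chain of ideals $xR+R_j(w)$, all properly containing $xR+I$. Thus $\mu(\al)\le i$.

If $I=J_1J_2$ with $J_1,J_2$ proper, then $\al=v(J_1)+v(J_2)$, and both terms lie in $S\setminus\{\bs0\}$ by Lemma \ref{generic}. This is excluded, so (Z4) gives a point $q$ for $I$. By Lemma \ref{hilbert} we can pick $j\in V_q$.

Let $J\supseteq I$ be a complete ideal with $r_q(J)>0$. Descending induction on $p\le q$, using (Z3) and (Z4), gives $r_p(J)\geq r_p(I)$. Then $J=I$ by (Z2). Hence, for each $a\le\alpha_j$, either $R_j(a)=I$, or $R_j(a)\OO_q=g_a\OO_q$ for some $g_a$.

For $a=\alpha_j$ the second case is impossible. Indeed, the ideal $g_a^{-1}I\OO_q$ would have $v_j$-value zero, so $I\OO_q$ would be principal, while $r_q(I)=1$. Therefore $I=R_j(\alpha_j)$; this is an instance of Zariski's theorem that simple complete ideals are valuation ideals.

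For $a\in S_j$ with $a<\alpha_j$ the second case holds. Then $f\mapsto f/g_a$ embeds $R_j(a)/\{v_j>a\}$ in $\OO_q/\m_q=k$. It follows that $\ell(R/R_j(a))=\#\{b\in S_j:b<a\}$ for every real $a\le\alpha_j$. Since $I:x=R_j(\alpha_j-e_j)$, we get
\[
i=\ell(R/I)-\ell(R/(I:x))=\#\{w\in\Ap(S_j,e_j):w<\alpha_j\}\le\mu(\al).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{tree}]
The tree determines $h$ by Lemma \ref{hilbert}. It then determines $S$, because by Lemma \ref{generic} we have $\al\in S$ if and only if $h(\al+\eta\ep_j)>h(\al)$ for all $j$ and all $\eta>0$.

For the converse, let $S_p$ be the value semigroup of $\OO_p$ for the valuations indexed by $V_p$. Attach to $p\in\TT$ the datum $S_p$ if $|V_p|\geq2$, and the datum $h_p$ if $|V_p|=1$. We show that the datum at a vertex determines its label, the sets $V_p$ of its children, and the data at the children. Real valuations extend by continuity to the completion of $\OO_p$, and this changes neither $S_p$, nor $h_p$, nor the tree. So we may assume that the vertex is the root.

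\medskip
\noindent\textbf{Case 1:} $d\geq2$ and $S$ is known.

The label $\e$ is the least nonzero element of $S$. By Theorem \ref{intrinsic} we know $S'$ and all the $A'_i$. We have $A'\neq\{\bs0\}$, since otherwise $S\subseteq\N\e$ and the valuations would be proportional.

Let $p$ be a child of the root and let $\bs a\in S_p$. Denote by $\hat{\bs a}\in\RR^d$ its extension by zeros. Approximating modulo high powers of the maximal ideals of $R'$, we find a horizontal element of value $\hat{\bs a}$. If $V_p\neq\{1,\dots,d\}$, then $\hat{\bs a}$ has a zero coordinate, so $\hat{\bs a}\in A'$. If $V_p=\{1,\dots,d\}$, then the nonzero elements of $A'$ have no zero coordinate. On the other hand, a valuation centred at the generic point of $E$ vanishes on all horizontal elements.

Therefore $v_j$ has a closed centre on $Y$ if and only if the $j$-th coordinate is not identically zero on $A'$. Two such valuations have the same centre if and only if their coordinates vanish on the same elements of $S'$. This determines the sets $V_p$, and the $S_p$ are the corresponding projections of $S'$.

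Suppose that $V_p=\{j\}$. For $a\in\RR$ let $b$ be the least element of $S_p$ with $b\geq a$. Since $d\geq2$, we have $\hat b\in A'$, and Lemma \ref{minimal}.3 gives
\[
h_p(a)-h_p(a-e_j)=\ell\big(\OO_p/(x\OO_p+\OO_p(a))\big)=\lambda_1(\hat b).
\]
As $h_p(a)=0$ for $a\le0$, this determines $h_p$.

\medskip
\noindent\textbf{Case 2:} $d=1$ and $h$ is known.

The label is $e=\max\{a:h(a)=1\}$. The root has a child $p$ if and only if $v(y)>e$ for some $y\in\m\setminus\m^2$, that is, if and only if $h$ takes the value $2$. In this case we claim that
\[
h_p(a)=\max_{m\geq0}\Big(h(a+me)-\binom{m+1}2\Big).
\]
The inequality $\geq$ is \eqref{step}. The function $r(m)=\ord R(a+me)$ is non-decreasing. For large $m$ we have $y^m\in R(a+me)$, so $r(m)\le m$. The least $m$ with $r(m)\le m$ therefore satisfies $r(m)=m$. For this $m$ let $J=R(a+me)$. By (Z1), $\sum_{q\geq p}r_q(J)e_q\geq a$. Lemma \ref{hilbert} for $\OO_p$ and (Z2) for $J$ then give $h_p(a)\le h(a+me)-\binom{m+1}2$. This proves the claim, so $h$ determines $h_p$.
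\end{proof}

\begin{oss}
Theorem \ref{tree} fails for $d=1$, since $\ord$ and a smooth branch both have semigroup $\N$; compare \cite{CDG14}. Theorem \ref{intrinsic} fails over fields which are not algebraically closed. Indeed, the irreducible curves $y^2=x^5$ and $(x^2+y^2)^2=x^5$ over $\RR$ both have semigroup $\langle2,5\rangle$; the second is parametrized by $x=t^2$, $y=t^2\sqrt{t-1}\in\mathbb C[[t]]$. Their blowups have semigroups $\langle2,3\rangle$ and $\N$. Theorem \ref{plane} covers both curves: the element $5$ lies in $A_1$ for the first and in $A_2$ for the second.
\end{oss}

\end{document}
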